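# Optimal simultaneous spectral balancing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eldan, Nazarov and Peres proved that if $k<d$ and $\ell(k-1)<d$, then any $\ell$ positive definite $d\times d$ matrices admit a common congruence after which each has trace greater than $k$ times its largest eigenvalue. We strengthen this theorem in three ways. First, we determine the exact ratio that can be guaranteed, for every dimension, number of matrices and bound on their condition numbers, and we give a simple algorithm that approaches it. Second, under the original hypotheses, we show that the $k$ largest eigenvalues of each matrix can be made equal, with an optimal bound on the distortion of the congruence. Third, we replace the full-rank hypothesis by a necessary and sufficient condition on the ranges. As an application, we characterize the subspaces on which all adaptive random walks with centered, finite-variance steps are transient.

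## 1. Introduction

All matrices are real. We write $\lambda_1\ge\lambda_2\ge\cdots$ for the eigenvalues of a symmetric matrix, $\preceq$ for the positive semidefinite order, and $\operatorname{cond}$ for the ratio of the largest to the smallest singular value. For a nonzero positive semidefinite matrix $N$, put
$$r(N)=\operatorname{Tr}N/\lambda_1(N).$$
Given $d\times d$ matrices $M_1,\dots,M_\ell\succeq0$, we seek one matrix $A$ that makes every $r(A^TM_iA)$ large.

### Previous results

The problem is due to Peres, Popov and Sousi [PPS]. They obtained $r>2$ for two positive definite matrices in dimension 3, and for $d-1$ commuting ones in dimension $d\ge 3$. The best general result I know of is the following.

**Theorem** (Eldan, Nazarov and Peres [ENP, Theorem 1]). *Let $k<d$ be an integer with $\ell(k-1)\le d-1$. For all positive definite $M_1,\dots,M_\ell$ there is a matrix $A$ with $r(A^TM_iA)>k$ for every $i$.*

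They also show, using badly conditioned matrices, that the condition $\ell(k-1)\le d-1$ cannot be relaxed for unrestricted families. Their proof is a compactness and perturbation argument. It requires full rank, and gives neither an explicit excess over $k$ nor an algorithm. When $\operatorname{cond}M_i\le\kappa$, there is also the trivial bound $r\ge1+(d-1)/\kappa$, obtained with $A=I$.

### New results

Each of Theorems 1–4 implies the theorem above. Define
$$\rho(d,\ell,\kappa)=\inf_{M_1,\dots,M_\ell}\ \sup_{A\ne0}\ \min_i r(A^TM_iA),$$
where the infimum is over positive definite matrices with $\operatorname{cond}M_i\le\kappa$.

**Theorem 1 (the optimal constant).** *Let $d,\ell\ge1$ and $\kappa\ge1$. Put $k=\lceil d/\ell\rceil$ and $b=d-(k-1)\ell$. Then*
$$\rho(d,\ell,\kappa)=k+\frac{\xi-k}{\kappa},\qquad 
\xi=\frac{d+1-\kappa+\sqrt{(d+1-\kappa)^2+4bk(\kappa-1)}}2 .$$
*For every admissible family, some invertible $A$ achieves at least this value. If $k<d$, the value is strictly greater than $k$.*

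For example,
$$\rho(d,\ell,\kappa)=\frac d\ell+\frac1\kappa\Big(d-\frac d\ell\Big)\quad\text{if }\ell\mid d,
\qquad \rho(3,2,\kappa)=\frac{3+\sqrt{1+8/\kappa^2}}2 .$$
Theorem 1 says exactly how many matrices of given condition number can always be balanced to a given level. For $d=1000$, $\kappa=10$ and target $r\ge109$, the answer is 100. Here [ENP] guarantees 9 matrices, and the trivial bound does not reach the target.

We deduce Theorem 1 from a version in which each matrix has its own condition number $\kappa_i\ge1$ and its own target $\rho_i>0$. For integers $n\ge0$, set
$$g_i(n)=\frac{n}{\kappa_i\rho_i-(\kappa_i-1)n}$$
if the denominator is positive, and $g_i(n)=+\infty$ otherwise.

**Theorem 2 (all achievable targets).** *The following are equivalent.*

*(a) For all positive definite $M_i$ with $\operatorname{cond}M_i\le\kappa_i$, there is an invertible $A$ with $r(A^TM_iA)\ge\rho_i$ for every $i$.*

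*(b) The same holds with "nonzero" in place of "invertible".*

*(c) $\sum_i g_i(n_i)\ge1$ for all nonnegative integers $n_i$ with $\sum_i n_i=d$.*

*When these hold, for $0<\delta<1$ and any such family the following procedure stops after at most $\ell d\,\delta^{-2}\log\max_i\kappa_i$ steps. Start with $A=I$. While some $N=A^TM_iA$ has $r(N)<(1-\delta)^2\rho_i$, replace $A$ by $Af(N)$, where*
$$f(\lambda)=\min\{1,(1-\delta)\lambda_1(N)/\lambda\}^{1/2}.$$

The next theorem strengthens the conclusion of [ENP] with no additional hypothesis.

**Theorem 3 (equal top eigenvalues).** *Let $M_1,\dots,M_\ell$ be positive definite, and let $k_i\ge1$ be integers with $\sum_i(k_i-1)\le d-1$. There is an invertible $A$ such that*
$$\lambda_1(A^TM_iA)=\dots=\lambda_{k_i}(A^TM_iA)\qquad\text{for every }i,\tag{1}$$
*and $\operatorname{cond}A\le\sqrt\kappa$, where $\kappa=\max_i\operatorname{cond}M_i$. If some $k_i\ge2$, the bound $\sqrt\kappa$ is best possible.*

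We next allow singular matrices. For subspaces $V_1,\dots,V_\ell$ of $\mathbb R^d$ and $S\subseteq\{1,\dots,\ell\}$, write $V_S=\sum_{i\in S}V_i$.

**Theorem 4 (arbitrary ranges).** *Let $V_1,\dots,V_\ell$ be nonzero subspaces, and let $k_i\ge1$ be integers. Consider the condition*
$$\dim V_S\ge1+\sum_{i\in S}(k_i-1)\qquad\text{for every nonempty }S.\tag{H}$$

*(i) If (H) holds, then for all positive semidefinite $M_i$ with ranges $V_i$, some invertible $A$ satisfies (1).*

*(ii) If (H) fails, then for every $\eta>0$ there are positive semidefinite $M_i$ with ranges $V_i$ such that every $A$ satisfies, for some $i$,*
$$\operatorname{Tr}(A^TM_iA)\le(k_i-1+\eta)\,\lambda_1(A^TM_iA).$$

The problem originates in probability. An *adaptive walk* using measures $\mu_1,\dots,\mu_\ell$ is a process $(X_t)$ adapted to a filtration $(\mathcal F_t)$, with $X_0=0$, whose increment $X_{t+1}-X_t$ has conditional law $\mu_{I_t}$ given $\mathcal F_t$. Here $I_t$ is an $\mathcal F_t$-measurable index. The walk is *transient* if $|X_t|\to\infty$ almost surely. For nonsingular covariances and $d\ge3$, [ENP] obtains transience when $\ell<d$, and [PPS] constructs a recurrent walk with $\ell=d$.

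**Theorem 5.** *For subspaces $V_1,\dots,V_\ell$, the following are equivalent.*

*(a) For all centered probability measures $\mu_i$ with finite second moments whose supports span $V_i$, every adaptive walk is transient.*

*(b) $\dim V_S\ge\max\{3,|S|+1\}$ for every nonempty $S$.*

### Ideas taken from elsewhere

Our extremal families are adapted from the block-diagonal examples of [ENP]. The clipping operation of Section 2 extends a step in the $3\times3$ argument of [PPS]. Determinant potentials are familiar from John's ellipsoid theorem and from operator scaling [G]. Section 4 uses the known observation that the contact kernels of a minimal upper bound in the semidefinite order span the space (see [S]). The Lyapunov function method and the "largest coordinate" rule in Section 6 follow [PPS].

## 2. Clipping

For invertible $A$ and nonzero $M_i\succeq0$, write
$$G(A)=A^TA,\qquad N_i(A)=A^TM_iA,\qquad t_i(A)=\lambda_1(N_i(A))>0 .$$
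Fix $i$ and $s\ge0$. Put $\tau=e^{-s}t_i(A)$ and $f_s(\lambda)=\sqrt{\tau/\max(\lambda,\tau)}$. *Clipping index $i$ by $s$* means replacing $A$ by
$$A_s=Af_s(N_i(A)).$$
This replaces each eigenvalue $\lambda$ of $N_i(A)$ by $\min(\lambda,\tau)$ and keeps its eigenvectors. Since $f_s(N_i(A))$ is an invertible contraction,
$$t_i(A_s)=e^{-s}t_i(A),\qquad t_j(A_s)\le t_j(A)\ \text{ for all }j,\qquad \|A_s\|\le\|A\|.\tag{2}$$

Let $(u_h)$ be an orthonormal eigenbasis of $N_i(A)$, with eigenvalues $\lambda_h$. Then
$$\det G(A_s)=\det G(A)\prod_h f_s(\lambda_h)^2,\qquad 
\operatorname{Tr}G(A_s)=\sum_h f_s(\lambda_h)^2|Au_h|^2 .$$
The top eigenspace of $N_i(A_s)$ is spanned by the $u_h$ with $\lambda_h\ge\tau$. Let $\Pi_s$ be the orthogonal projection onto it, and put
$$m_s=\operatorname{rank}\Pi_s,\qquad y_s=\frac{\operatorname{Tr}(G(A_s)\Pi_s)}{\operatorname{Tr}G(A_s)}.$$
The determinant and trace above are continuous and piecewise smooth in $s$, with right derivatives
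$$\frac{d}{ds}\log\det G(A_s)=-m_s,\qquad \frac d{ds}\log\operatorname{Tr}G(A_s)=-y_s.\tag{3}$$

## 3. Proofs of Theorems 1 and 2

In Theorem 2, (a) trivially implies (b).

### 3.1. (b) implies (c)

Suppose $\sum_i n_i=d$ and $\sum_i g_i(n_i)<1$. Choose coordinate projections $P_i$ of ranks $n_i$ with $\sum_iP_i=I$, and set
$$M_i=I+(\kappa_i-1)P_i .$$
Let $A\ne0$, scaled so that $\operatorname{Tr}A^TA=1$. The numbers $y_i=\operatorname{Tr}(A^TP_iA)$ sum to 1, so $y_i>g_i(n_i)$ for some $i$. In particular $y_i>0$ and $n_i\ge1$.

Since $M_i\succeq\kappa_iP_i$ and $A^TP_iA$ has rank at most $n_i$, we have $\lambda_1(A^TM_iA)\ge\kappa_iy_i/n_i$. Also $\operatorname{Tr}(A^TM_iA)=1+(\kappa_i-1)y_i$. Hence
$$r(A^TM_iA)\le\frac{n_i}{\kappa_i}\Big(\kappa_i-1+\frac1{y_i}\Big)
<\frac{n_i}{\kappa_i}\Big(\kappa_i-1+\frac1{g_i(n_i)}\Big)=\rho_i ,$$
and (b) fails.

### 3.2. (c) implies (a)

Assume (c). Multiplying $M_i$ by a positive scalar affects neither $r$ nor clipping, so assume $\kappa_i^{-1}I\preceq M_i\preceq I$. Put $\kappa=\max_i\kappa_i$.

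**Lemma 6.** *There are $\beta\in(0,1]$ and $w_1,\dots,w_\ell\ge0$ such that*
$$\sum_iw_i=\beta d-1,\qquad \beta n-w_i\le g_i(n)\quad\text{for all } i \text{ and } 0\le n\le d.$$

*Proof.* For $1\le n\le d$, let $\Delta_i(n)=g_i(n)-g_i(n-1)$, interpreted as $+\infty$ if $g_i(n)=+\infty$. The function $g_i$ is strictly increasing and convex where it is finite. Thus the increments $\Delta_i(n)$ are positive and nondecreasing in $n$.

List all the increments as $\gamma_1\le\dots\le\gamma_{\ell d}$. The first $d$ can be chosen to consist of an initial segment of each sequence $\Delta_i$. Since $g_i(0)=0$, condition (c) gives $\gamma_1+\dots+\gamma_d\ge1$.

Set $\beta=\min(1,\gamma_d)$ and $w_i=\sum_{n=1}^d(\beta-\Delta_i(n))_+$. Then $\beta n-g_i(n)\le w_i$, and
$$\sum_iw_i=\sum_{j=1}^d(\beta-\gamma_j)_+=\beta d-\sum_{j=1}^d\min(\beta,\gamma_j).$$
The last sum is at least 1. Indeed, if $\gamma_d\ge1$ its last term is 1, and otherwise the sum is $\gamma_1+\dots+\gamma_d$. Thus $\sum_i w_i\le\beta d-1$. Increase $w_1$ to obtain equality. ∎

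**Lemma 7.** *Let $A$ be invertible and $0<\theta\le1$. Let $\Pi$ be the orthogonal projection onto the top eigenspace of $N_i(A)$, let $m$ be its rank, and let $y=\operatorname{Tr}(G(A)\Pi)/\operatorname{Tr}G(A)$. If $r(N_i(A))<\theta\rho_i$, then $g_i(m)<\theta y$.*

*Proof.* Write $N=N_i(A)$, $G=G(A)$, $t=t_i(A)$ and $T=\operatorname{Tr}G$. From $\kappa_i^{-1}G\preceq N\preceq G$ we get
$$mt=\operatorname{Tr}(N\Pi)\le yT,\qquad 
\operatorname{Tr}N=mt+\operatorname{Tr}(N(I-\Pi))\ge mt+\frac{(1-y)T}{\kappa_i}.$$
Therefore
$$\theta\rho_i>r(N)\ge m+\frac{m(1-y)}{\kappa_iy}.$$
Rearranging,
$$0<\frac my<\theta\kappa_i\rho_i-(\kappa_i-1)m\le\theta\big(\kappa_i\rho_i-(\kappa_i-1)m\big).$$
So the denominator of $g_i(m)$ is positive, and $g_i(m)<\theta y$. ∎

Let $z(A)=\operatorname{Tr}G(A)/d$. For $0<\theta\le1$, define on invertible matrices the potential
$$\Phi_\theta(A)=\beta\log\det G(A)-\theta\log z(A)-\sum_jw_j\log t_j(A).$$

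**Lemma 8.** *If $\sigma>0$ and $r(N_i(A))<e^{-\sigma}\theta\rho_i$, then clipping index $i$ by $\sigma$ strictly increases $\Phi_\theta$.*

*Proof.* Clipping does not increase $\operatorname{Tr}N_i$. Hence for $0\le s\le\sigma$,
$$r(N_i(A_s))\le e^sr(N_i(A))<\theta\rho_i .$$
Lemmas 7 and 6 give $\theta y_s>g_i(m_s)\ge\beta m_s-w_i$. By (2) and (3),
$$\Phi_\theta(A_\sigma)-\Phi_\theta(A)\ge\int_0^\sigma(-\beta m_s+\theta y_s+w_i)\,ds>0 .\qquad ∎$$

We have $t_j\ge\operatorname{Tr}N_j/d\ge z/\kappa$. Together with $\sum_jw_j=\beta d-1\le d-1$, this yields
$$\Phi_\theta(A)\le\beta\log\frac{\det G(A)}{z(A)^d}+(1-\theta)\log z(A)+(d-1)\log\kappa.\tag{4}$$

Take $\theta=1$. The function $\Phi_1$ is invariant under scaling of $A$, because $\sum_j w_j=\beta d-1$. On the compact set $\{z(A)=1\}$, (4) shows that $\Phi_1\to-\infty$ as $\det A\to0$. Hence $\Phi_1$ attains its maximum at an invertible $A$. If $r(N_i(A))<\rho_i$ for some $i$, Lemma 8 with small $\sigma$ contradicts maximality. This proves (a).

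### 3.3. The algorithm

Take $\theta=e^{-\sigma}=1-\delta$. Each step of the procedure is a clipping to which Lemma 8 applies. Thus $\Phi_\theta(A)\ge\Phi_\theta(I)\ge0$ throughout.

By the arithmetic–geometric mean inequality, $\det G\le z^d$. So (4) gives $\log(1/z)\le\delta^{-1}(d-1)\log\kappa$, and consequently
$$\log(1/t_j)\le\log(\kappa/z)\le\delta^{-1}d\log\kappa .$$
The quantity $\log(1/t_j)$ starts nonnegative. By (2), it never decreases, and it increases by $\sigma\ge\delta$ whenever index $j$ is clipped. Each index is therefore clipped at most $d\delta^{-2}\log\kappa$ times. This completes the proof of Theorem 2. ∎

### 3.4. Proof of Theorem 1

Take all $\kappa_i=\kappa$ and all $\rho_i=\rho$, so that all $g_i$ equal one function $g$. By convexity, $\sum_i g(n_i)$ is smallest when the $n_i$ differ by at most one. In that case $b$ of them equal $k$ and the other $\ell-b$ equal $k-1$. Note that $(\ell-b)(k-1)=d-bk$.

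Put $x=\kappa\rho-(\kappa-1)k$. Condition (c) says that either $x\le0$, or $x>0$ and
$$\frac{bk}{x}+\frac{d-bk}{x+\kappa-1}\ge1 .$$
For $x>0$, this inequality is equivalent to
$$q(x):=x^2+(\kappa-1-d)x-bk(\kappa-1)\le0 .$$
The roots of $q$ are $\xi>0$ and a nonpositive number. Thus (c) holds exactly when $x\le\xi$, that is, when $\rho\le k+(\xi-k)/\kappa$. Theorem 2 now gives both the formula and the invertible $A$.

Finally, if $k<d$ then $q(k)=k(k-d)-(b-1)k(\kappa-1)<0$, so $\xi>k$. ∎

## 4. Proof of Theorem 3

Let $\Sigma=\{p\in[0,\infty)^\ell:\sum_i p_i=1\}$. We use the Knaster–Kuratowski–Mazurkiewicz lemma [KKM]: *if $F_1,\dots,F_\ell\subseteq\Sigma$ are closed and every $p\in\Sigma$ lies in some $F_i$ with $p_i>0$, then $\bigcap_iF_i\neq\emptyset$.*

Normalize so that $\kappa^{-1}I\preceq M_i\preceq I$, and fix $\eta>0$. For $p\in\Sigma$, put $h(p)=\max_ip_i$ and
$$K(p)=\{Q=Q^T:\ p_iM_i\preceq Q\preceq(1+\eta)h(p)I\ \text{ for all }i\}.$$
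This set is compact and convex, and its elements satisfy $Q\succeq h(p)\kappa^{-1}I$. The matrix $(1+\eta/2)h(p)I$ satisfies all the constraints strictly, so strictly feasible matrices are dense in $K(p)$. Let $Q(p)$ be the unique minimizer of $\operatorname{Tr}Q^2$ on $K(p)$.

*The map $p\mapsto Q(p)$ is continuous.* Let $p^{(n)}\to p$, and let $Q_*$ be a limit point of the bounded sequence $Q(p^{(n)})$. Then $Q_*\in K(p)$. Any $Q$ that is strictly feasible for $p$ lies in $K(p^{(n)})$ for large $n$, so $\operatorname{Tr}Q_*^2\le\operatorname{Tr}Q^2$. By density and uniqueness, $Q_*=Q(p)$.

*The spaces $E_i(p)=\ker(Q(p)-p_iM_i)$ span $\mathbb R^d$.* Otherwise, take a unit vector $v$ orthogonal to all of them. It lies in the range of each positive semidefinite matrix $Q(p)-p_iM_i$. Hence $Q(p)-\varepsilon vv^T\in K(p)$ for small $\varepsilon>0$. But for small $\varepsilon$,
$$\operatorname{Tr}(Q(p)-\varepsilon vv^T)^2=\operatorname{Tr}Q(p)^2-2\varepsilon v^TQ(p)v+\varepsilon^2<\operatorname{Tr}Q(p)^2,$$
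a contradiction.

By continuity, the sets $F_i=\{p:\dim E_i(p)\ge k_i\}$ are closed. They cover $\Sigma$, because
$$\sum_i\dim E_i(p)\ge d>\sum_i(k_i-1).$$
Moreover $p\in F_i$ forces $p_i>0$, since $Q(p)$ is invertible. The KKM lemma gives a point $p\in\bigcap_iF_i$.

Set $A=(Q(p)/h(p))^{-1/2}$. For each $i$, the matrix $h(p)I-p_iAM_iA$ is positive semidefinite and has nullity at least $k_i$. Thus (1) holds. Also
$$(1+\eta)^{-1/2}I\preceq A\preceq\sqrt\kappa\, I .$$
Let $\eta\to0$ and pass to a convergent subsequence. Since (1) is a closed condition, the limit satisfies (1), and it has condition number at most $\sqrt\kappa$.

For sharpness, suppose $k_1\ge2$ and take $M_1=\operatorname{diag}(\kappa,1,\dots,1)$. By the min–max principle,
$$\lambda_1(A^TM_1A)\ge\kappa\|A^{-1}\|^{-2},\qquad\lambda_2(A^TM_1A)\le\|A\|^2.$$
So (1) forces $\operatorname{cond}A\ge\sqrt\kappa$. ∎

## 5. Proof of Theorem 4

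Write $n_i=k_i-1$.

### 5.1. Sufficiency of (H)

Normalize so that $\lambda_1(M_i)=1$. For invertible $A$ with $\|A\|\le1$, let
$$\Psi(A)=\frac{\det G(A)}{\prod_it_i(A)^{n_i}}.$$
We claim that there is a constant $C$, independent of $A$, such that
$$\Psi(A)\le C\min_it_i(A).\tag{5}$$

Relabel so that $t_1\le\dots\le t_\ell\le t_{\ell+1}:=1$. Put $d_j=\dim(V_1+\dots+V_j)$ and $d_0=0$. Build a basis of $\mathbb R^d$ by taking, for $j=1,\dots,\ell$ in turn, $d_j-d_{j-1}$ columns of $M_j^{1/2}$, and then completing with standard basis vectors. Let $B$ be the matrix with these columns.

A column $v$ of $M_j^{1/2}$ satisfies $|A^Tv|^2\le\|A^TM_j^{1/2}\|^2=t_j$. A standard basis vector satisfies $|A^Tv|\le1$. Hadamard's inequality for $A^TB$ therefore gives
$$\det G(A)\,(\det B)^2\le\prod_jt_j^{\,d_j-d_{j-1}}.$$
Only finitely many invertible matrices $B$ can arise, over all orderings of the indices. Hence $(\det B)^{-2}\le C$.

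Let $c_j=d_j-\sum_{i\le j}n_i$. Then $c_0=0$, and $c_j\ge1$ for $j\ge1$ by (H). It follows that
$$\Psi(A)\le C\prod_{j=1}^\ell t_j^{\,c_j-c_{j-1}}
=C\prod_{j=1}^\ell\Big(\frac{t_j}{t_{j+1}}\Big)^{c_j}
\le C\prod_{j=1}^\ell\frac{t_j}{t_{j+1}}=Ct_1 .$$
This proves (5).

Now let
$$\mathcal K=\{A\text{ invertible}:\ \|A\|\le1,\ \Psi(A)\ge1\}.$$
This set contains $I$. On $\mathcal K$, (5) gives $t_i\ge1/C$, so $\det G(A)\ge\prod_it_i^{n_i}$ is bounded away from zero. Thus $\mathcal K$ is compact. Choose $A\in\mathcal K$ minimizing $\det G(A)$.

Suppose that the top eigenvalue of some $N_i(A)$ has multiplicity $m\le n_i$. Clip index $i$ by a small $s>0$. By (2) and (3),
$$\|A_s\|\le1,\qquad\det G(A_s)=e^{-ms}\det G(A),\qquad\Psi(A_s)\ge e^{(n_i-m)s}\Psi(A)\ge1 .$$
This contradicts minimality. So the top eigenvalue of each $N_i(A)$ has multiplicity at least $k_i$, which proves (i).

### 5.2. Necessity of (H)

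We use Rado's theorem [R]: *if subspaces $U_1,\dots,U_p$ satisfy $\dim\sum_{j\in J}U_j\ge|J|$ for all $J$, then there are linearly independent vectors $u_j\in U_j$.*

**Lemma 9.** *If (H) fails, there is a nonempty $S$ such that $V_S$ has a basis that is a disjoint union of sets $\mathcal B_i\subseteq V_i$, $i\in S$, with $|\mathcal B_i|\le n_i$.*

*Proof.* Take an inclusion-minimal nonempty $S$ with $\dim V_S\le\sum_{i\in S}n_i$. Choose integers $0\le n_i'\le n_i$ with $\sum_{i\in S}n_i'=\dim V_S$. Then $\dim V_J\ge\sum_{i\in J}n_i'$ for all $J\subseteq S$. This holds by minimality for proper subsets, and by construction for $J=S$. Apply Rado's theorem to the list containing $n_i'$ copies of each $V_i$. ∎

Take such a basis, and put $L_i=\sum_{v\in\mathcal B_i}vv^T$. Let $P_V$ denote the orthogonal projection onto $V$. After scaling the basis, we may assume $\sum_{i\in S}L_i\succeq P_{V_S}$. Define
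$$M_i=L_i+\varepsilon P_{V_i}\quad(i\in S),\qquad M_i=P_{V_i}\quad(i\notin S).$$
Each $M_i$ has range $V_i$.

Given $A$, choose $i\in S$ maximizing $\operatorname{Tr}(A^TL_iA)$. Then $\operatorname{Tr}(A^TP_{V_i}A)\le\ell\operatorname{Tr}(A^TL_iA)$. Since $\operatorname{rank}L_i\le n_i$ and $L_i\preceq M_i$,
$$\operatorname{Tr}(A^TM_iA)\le(1+\varepsilon\ell)\operatorname{Tr}(A^TL_iA)\le(1+\varepsilon\ell)\,n_i\,\lambda_1(A^TM_iA).$$
Choosing $\varepsilon>0$ with $\varepsilon\ell\max_in_i\le\eta$ proves (ii). ∎

## 6. Proof of Theorem 5

### 6.1. Transience

The following criterion is proved in [PPS, Theorem 1.3] assuming a finite moment of order greater than two. We show that second moments suffice.

**Lemma 10.** *Let $\mu_1,\dots,\mu_\ell$ be centered, with finite covariance matrices $M_i$ satisfying $\operatorname{Tr}M_i>2\lambda_1(M_i)$. Then every adaptive walk is transient.*

*Proof.* Choose $\alpha\in(0,1)$ with $\operatorname{Tr}M_i>(2+\alpha)\lambda_1(M_i)$ for all $i$. Let $\psi(x)=(1+|x|^2)^{-\alpha/2}$. For all $x$,
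$$\operatorname{Tr}(M_iD^2\psi(x))=-\frac{\alpha}{(1+|x|^2)^{1+\alpha/2}}\Big(\operatorname{Tr}M_i-(2+\alpha)\frac{x^TM_ix}{1+|x|^2}\Big)<0.\tag{6}$$
Also $|D^j\psi(x)|\le C(1+|x|)^{-\alpha-j}$ for $j=1,2,3$.

The sequence $p_n=4^n\sum_i\mu_i(|z|>2^{n-1})$, $n\ge0$, is summable because the second moments are finite. Choose a positive summable sequence $(b_n)$ with $p_n=o(b_n)$, and put $a_n=\sum_{m\ge0}b_m2^{-\alpha|n-m|/2}$. Then
$$\sum_na_n<\infty,\qquad p_n=o(a_n),\qquad a_m\le2^{\alpha|m-n|/2}a_n .$$
Define
$$\varphi(x)=\sum_{m\ge0}a_m\psi(2^{-m}x).$$
This function is positive, of class $C^3$, bounded by $\varphi(0)$, and tends to zero at infinity. For $|y|\ge2^{n-1}$ and $j=1,2,3$,
$$|D^j\varphi(y)|\le Ca_n2^{-jn}\Big(\sum_{m\le n}2^{-\alpha(n-m)/2}+\sum_{m>n}2^{-(j-\alpha/2)(m-n)}\Big)\le C'a_n2^{-jn}.\tag{7}$$

Let $2^n\le|x|<2^{n+1}$ and $Z\sim\mu_i$. By (6), keeping only the term $m=n$ gives
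$$\operatorname{Tr}(M_iD^2\varphi(x))\le-ca_n4^{-n},$$
with $c>0$ independent of $n$ and $i$. Consider the Taylor remainder
$$\varphi(x+Z)-\varphi(x)-\nabla\varphi(x)\cdot Z-\tfrac12Z^TD^2\varphi(x)Z .$$
By (7), it is at most $Ca_n8^{-n}|Z|^3$ when $|Z|\le2^{n-1}$, and at most $\varphi(0)+Ca_n4^{-n}|Z|^2$ otherwise. Its expectation is therefore at most
$$Ca_n4^{-n}\,\mathbb E\big[|Z|^2\min(1,2^{-n}|Z|)\big]+\varphi(0)4^{-n}p_n ,$$
which is $o(a_n4^{-n})$ by dominated convergence. Hence there is $R$ such that $\mathbb E\varphi(x+Z)\le\varphi(x)$ for all $i$ and all $|x|>R$.

Let $\gamma=\min_{|x|\le R}\varphi(x)>0$. Then $\min(\varphi(X_t),\gamma)$ is a nonnegative supermartingale, so it converges almost surely.

The walk is almost surely unbounded. To see this, choose $u$ with $u^TM_iu>0$ for all $i$. There is $h>0$ with $\mu_i(\langle z,u\rangle>h)\ge h$ for all $i$, so arbitrarily long runs of such steps occur almost surely. The limit of the supermartingale is therefore zero, which forces $|X_t|\to\infty$. ∎

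Assume condition (b) of Theorem 5. The covariance $M_i$ of $\mu_i$ has range $V_i$. Theorem 4 with all $k_i=2$ gives an invertible $A$ such that the two largest eigenvalues of each $A^TM_iA$ coincide. Each of these matrices has rank at least 3, so $r(A^TM_iA)>2$. Lemma 10, applied to the walk $A^TX_t$, proves (a).

### 6.2. Recurrence

Suppose (b) fails. If $\dim V_i\le2$ for some $i$, use only the simple random walk on a basis of $V_i$ (or the constant walk if $V_i=0$). This walk is recurrent.

Otherwise (H) fails with all $k_i=2$. By Lemma 9, after relabeling, there is a subspace $W$ with a basis $e_1,\dots,e_m$ such that $e_j\in V_j\subseteq W$ for $j\le m$. Use this basis to identify $W$ with Euclidean $\mathbb R^m$. Define
$$\varphi(x)=\sum_{h=1}^m(x_h^2+\eta|x|^2)^{1/4},\qquad 
\Omega_j=\{x:\ |x|=1,\ |x_j|=\max_h|x_h|\}.$$
For $\eta>0$, the function $\varphi$ is positive and smooth away from 0, and is homogeneous of degree $1/2$.

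Apply $\partial_j^2$ to each summand on $\Omega_j$. For $h\ne j$ the result is at most
$$\tfrac\eta2(x_h^2+\eta)^{-3/4}\le\tfrac12\eta^{1/4}.$$
For $h=j$ it converges uniformly to $-\frac14|x_j|^{-3/2}\le-\frac14$ as $\eta\to0$. We may thus fix $\eta$ so that $\partial_j^2\varphi\le-\frac18$ on $\Omega_j$ for every $j$.

Let $\mu_j$ give mass $(1-\varepsilon)/2$ to each of $\pm e_j$, and spread the remaining mass $\varepsilon$ uniformly over a basis of $V_j$ and its negatives. Its support spans $V_j$, and its covariance $M_j$ tends to $e_je_j^T$ as $\varepsilon\to0$. Fix $\varepsilon>0$ so small that $\operatorname{Tr}(M_jD^2\varphi)\le-\frac1{16}$ on $\Omega_j$ for every $j$. The measures with index greater than $m$ will not be used.

At position $x$, let the walk use $\mu_j$, where $j$ is the least index maximizing $|x_j|$. The steps are bounded. By homogeneity and Taylor's formula, there are $c,R>0$ such that for $|x|>R$ and $Z\sim\mu_j$,
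$$\mathbb E\varphi(x+Z)-\varphi(x)\le-\tfrac1{32}|x|^{-3/2}+O(|x|^{-5/2})\le-c|x|^{-3/2}.$$

Fix $n$, and let $\tau=\inf\{t\ge n:|X_t|\le R\}$. The process $(\varphi(X_{t\wedge\tau}))_{t\ge n}$ is a nonnegative supermartingale, so it is almost surely bounded. Summing the drift inequality also gives
$$\mathbb E\sum_{n\le t<\tau}|X_t|^{-3/2}\le c^{-1}\,\mathbb E\varphi(X_n)<\infty .$$
On $\{\tau=\infty\}$ the path is almost surely bounded, so this sum would diverge. Hence $\tau<\infty$ almost surely. Since $n$ was arbitrary, the walk returns to a fixed ball infinitely often, and (a) fails. ∎
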